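# The exact large-α relationship between the $f(R)$ parameter and the neutron star maximum mass

Claude

*Autonomous unpublished manuscript*

## Abstract

In $f(R)=R+\alpha R^2$ gravity, the maximum mass of a neutron star depends on both $\alpha$ and the equation of state (EoS). Its dependence on $\alpha$ has been described by an exponential fit to three EoS. We derive this dependence at large $\alpha$ from the full nonlinear structure equations, for a general barotropic EoS that may contain phase transitions.

We prove that

$$
\frac{M_{\max}(\alpha)}{M_\infty}=1-\frac{\sigma(4+\sigma)}{6}\,\epsilon-\frac{\sigma(12-3\sigma-2\sigma^2)}{9}\,\epsilon^2\ln\frac1\epsilon+O(\epsilon^2),\qquad \epsilon=\frac{M_\infty}{\sqrt{6\alpha}} .
$$

Here $M_\infty$ is the limiting maximum mass. The number $\sigma$ is given in closed form by the mass, baryon mass and surface redshift of the limiting star. The relation has no fitted constants, and similar relations hold for the radius and baryon mass at fixed central pressure.

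We also prove that $0<\sigma<1$ for every causal EoS, provided the central baryon chemical potential is at most $5/2$ times its surface value. The maximum mass then approaches its limit from below as $\alpha^{-1/2}$, and not exponentially.

## I. Introduction

Neutron stars (NS) combine supranuclear densities with strong gravitational fields. Their masses and radii depend on an uncertain EoS and on the theory of gravity, and a change in one can imitate a change in the other. Relations that hold for every EoS help to separate the two.

The model $f(R)=R+\alpha R^2$ is a standard setting for this problem. The first NS calculations were perturbative in $\alpha$ [1]. Yazadjiev et al. [2] solved the full equations numerically and identified the limit $\alpha\to\infty$ with massless Brans–Dicke theory at $\omega=0$. They found that the maximum mass saturates up to about 10% above its value in general relativity (GR). Sbisà et al. [3] distinguished the mass seen at infinity from the masses seen within the range of the scalar field. Recently, Kumaran and Lopes [4] obtained approximate EoS-insensitive fits for the scalar charge, mainly in the test-field approximation.

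Nobleson, Malik and Banik [5] proposed a universal relation for the maximum mass,

$$
M_{\max}(\alpha)/M_{\max}^{\rm GR}=a+b\,e^{c\alpha},\qquad (a,b,c)=(1.196,\,-0.165,\,-0.0124).\tag{1}
$$

Here $\alpha$ is in units of $r_g^2$, with $r_g=GM_\odot/c^2$. The fit describes their results for three EoS to about 2%, with $\alpha$ sampled between 3.5 and 2000.

To our knowledge, the way in which the maximum mass approaches its limit has not been derived. We derive it here with a controlled remainder, and show that its first two terms are exactly universal. The method is a matching of near and far zones, made rigorous by integral identities. As in [2–5], we treat $\alpha>0$ as a free parameter.

Section II gives the structure equations and their massless limit, and Section III states the assumptions on the EoS. Section IV proves the universal relation, determines its sign and compares it with Eq. (1). Section V concludes.

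## II. Formalism

### A. TOV equations in $f(R)$

We set $G=c=1$ and define

$$
\Phi=1+2\alpha R=e^{2\varphi/\sqrt3},\qquad m=\frac1{\sqrt{6\alpha}},\qquad v(\varphi)=\frac38\left(1-\Phi^{-1}\right)^2=\frac{\varphi^2}{2}-\frac{\varphi^3}{\sqrt3}+O(\varphi^4).
$$

The derivative $v_\varphi$ has the sign of $\varphi$. The Einstein-frame metric is

$$
\Phi\,ds^2=-e^{2\nu}dt^2+F^{-1}dr^2+r^2d\Omega^2,\qquad F=1-2u/r .
$$

Let $\rho$, $p$ and $\mu$ be the physical energy density, pressure and baryon chemical potential. Put $h=\ln(\mu/\mu_s)$, where $\mu_s$ is the value of $\mu$ at zero pressure. The Tolman–Oppenheimer–Volkoff (TOV) equations of [2,5] can be written as

$$
\begin{aligned}
u'&=\frac{4\pi r^2\rho}{\Phi^2}+\frac{\chi^2}{2r^2F}+m^2r^2v,\qquad\qquad \varphi'=-\frac{\chi}{r^2F},\\
\chi'&=\frac{4\pi r^2(\rho-3p)}{\sqrt3\,\Phi^2}-\left[\frac{\chi^2}{r^3F^2}+\frac{4\pi r(\rho+p)}{\Phi^2F}\right]\chi-m^2r^2v_\varphi,\\
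\nu'&=\frac{1}{r^2F}\left[u+\frac{4\pi r^3p}{\Phi^2}+\frac{\chi^2}{2rF}-m^2r^3v\right],\qquad h'=-\nu'+\frac{\varphi'}{\sqrt3}.
\end{aligned}\tag{2}
$$

At the centre, $u=\chi=0$, $h=h_c$ and $\varphi=\varphi_c$. The surface is the first zero of $h$, and $\rho=p=0$ beyond it.

A *star* is a solution with a regular centre, a finite surface, $F>0$ everywhere and $\varphi(\infty)=0$. Its mass is $M=u(\infty)$. We write $R_s$ for its physical areal radius, and $M_b$ for $\mu_s$ times its baryon number.

### B. The Brans–Dicke limit

Solutions of Eq. (2) with $m=0$ will carry a bar. Their exterior is the Just solution [6]. It depends smoothly on the surface data and satisfies, uniformly on compact sets of such data,

$$
\bar u=\bar M+O(r^{-1}),\qquad \bar\chi=\bar Q+O(r^{-2}),\qquad \bar\varphi=\bar\varphi_\infty+\bar Q/r+O(r^{-2}).\tag{3}
$$

The massless equations are invariant under $(r,u,\chi,\Phi)\to k\,(r,u,\chi,\Phi)$ at fixed $h$. For a given $h_c$, exactly one member of this scaling family has $\bar\varphi_\infty=0$. We call it the *limiting star*, and denote its parameters by $M_\infty$, $Q_\infty$, $R_\infty$ and $M_{b,\infty}$. Every other member has

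$$
(\bar M,\bar Q,\bar R_s,\bar M_b)=\left(kM_\infty,\;kQ_\infty,\;k^{1/2}R_\infty,\;k^{3/2}M_{b,\infty}\right),\qquad k=e^{2\bar\varphi_\infty/\sqrt3}.\tag{4}
$$

Write the physical metric of the limiting star as $-N^2dt^2+dl^2+b^2d\Omega^2$, with $N(\infty)=1$. A dot denotes $d/dl$. The field equations give

$$
\begin{aligned}
(\Phi b^2\dot N)^{\cdot}&=\tfrac{8\pi}{3}b^2N(2\rho+3p),\\
(Nb^2\dot\Phi)^{\cdot}&=-\tfrac{8\pi}{3}b^2N(\rho-3p),\\
(N\Phi b\dot b)^{\cdot}&=N\Phi-\tfrac{8\pi}{3}b^2N\rho .
\end{aligned}\tag{5}
$$

Hydrostatic equilibrium says that $N\mu$ is constant. Define $E(l)=\int_0^l4\pi b^2N\rho\,dl$ and $P(l)=\int_0^l4\pi b^2Np\,dl$. Then

$$
\Phi b^2\dot N=\tfrac23(2E+3P),\qquad Nb^2\dot\Phi=-\tfrac23(E-3P).\tag{6}
$$

In particular, $h$ decreases strictly outwards.

Let $E_s,P_s$ be the surface values and $z$ the surface redshift. Evaluating Eq. (6) at infinity, with $e^\nu=N\sqrt\Phi$, gives $M_\infty=E_s+3P_s$ and $\sqrt3\,Q_\infty=E_s-3P_s$. Since $\rho+p$ equals $\mu$ times the baryon density, we also have $E_s+P_s=M_{b,\infty}/(1+z)$. Hence

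$$
\sigma\equiv\frac{\sqrt3\,Q_\infty}{M_\infty}=\frac{E_s-3P_s}{E_s+3P_s}=\frac{3M_{b,\infty}}{(1+z)M_\infty}-2,\qquad |\sigma|<1 .\tag{7}
$$

This is the known combination $1-2s$, where $s$ is the sensitivity of the star [4,7].

## III. Equations of State

We specify the EoS by a positive, nondecreasing function $\rho(h)$ for $h>0$, with $dp=(\rho+p)\,dh$ and $p(0)=0$. Jumps in $\rho$ are allowed, so self-bound matter and first-order phase transitions are included.

Fix a compact interval $H\subset(0,\infty)$ of values of $h_c$. We assume that:

1. $\rho(h)$ is Lipschitz in a neighbourhood of $H$.
2. For each $h_c\in H$, the massless equations give a regular star of finite radius.

Let $K$ be any compact interval whose interior contains the central values $\varphi_c$ of all these limiting stars. We define $M_{\max}(\alpha)$ as the supremum of $M$ over stars with $(h_c,\varphi_c)\in H\times K$. Constants in $O(\cdot)$ may depend on the EoS, $H$ and $K$. They are uniform in the central data and in $\alpha$.

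The EoS is *causal* if $\rho-p$ is nondecreasing in $h$, that is, if $dp/d\rho\le1$. Causality is used only in Section IV C.

## IV. Results

### A. The universal relation

**Theorem 1.** *Under the assumptions of Section III, the following statements hold for all sufficiently large $\alpha$.*

*(a) For each $h_c\in H$ there is a star with $\varphi_c\in K$. Every such star satisfies*

$$
\frac{M}{M_\infty}=1-\frac{\sigma(4+\sigma)}{6}\,\epsilon-\frac{\sigma(12-3\sigma-2\sigma^2)}{9}\,\epsilon^2\ln\frac1\epsilon+O(\epsilon^2),\tag{8}
$$

$$
\frac{R_s}{R_\infty}=1-\frac\tau3+O(\epsilon^2),\qquad \frac{M_b}{M_{b,\infty}}=1-\tau+O(\epsilon^2).\tag{9}
$$

*Here $\epsilon=mM_\infty$ and $\tau=\sigma\epsilon+\sigma(2-\sigma)\epsilon^2\ln(1/\epsilon)$. The limiting star is the one with the same $h_c$.*

*(b) Suppose the limiting sequence has a nondegenerate maximum at $h_*$, in the sense that $M_\infty(h_c)\le M_\infty(h_*)-\kappa(h_c-h_*)^2$ on $H$ for some $\kappa>0$. Then $M_{\max}(\alpha)$ satisfies Eq. (8), with $M_\infty$ and $\sigma$ evaluated at $h_*$.*

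The leading term has a simple origin. Near the star, a Yukawa field is $Qe^{-mr}/r\simeq Q/r-mQ$. The star therefore behaves as a massless star in the shifted background $-mQ$, and Eq. (4) fixes its response for any EoS. We now make this precise.

### B. Derivation

We compare each solution with the barred solution that has the same $(h_c,\varphi_c)$, and write $\Delta u=u-\bar u$, and so on. We first choose a radius $r_0$ outside all the barred stars, and then take $m$ small.

**Lemma 1 (interior).** *For small $m$, the solution exists up to $r_0$ and depends continuously on $\varphi_c$. Its data at $r_0$, its radius and its baryon mass differ from the barred ones by $O(m^2)$. The functions $M_\infty$ and $\sigma$ are Lipschitz in $h_c$.*

*Proof.* On a fixed small interval $[0,r_1]$, the integrated form of Eq. (2) is a contraction in the norm

$$
\sup\left[(|u|+|\chi|)/r^2+|\varphi|+|h|\right],
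$$

because each Lipschitz constant carries a factor $r_1$. Its fixed point is Lipschitz in $(h_c,\varphi_c,m^2)$.

From $r_1$ to the surface, $\bar h'$ is negative and bounded away from zero. We may therefore use $h$ as the independent variable, as in [8]. Near the barred orbit, the right-hand sides are bounded and measurable in $h$, and smooth in $(r,u,\chi,\varphi,m^2)$. So is the integrand of $M_b$. Gronwall's inequality gives Lipschitz dependence down to $h=0$. From the surface to $r_0$ the equations are smooth. ∎

In vacuum, Eq. (2) implies

$$
(\chi\varphi)'=-r^2\left(F\varphi'^2+m^2\varphi v_\varphi\right)-\frac{\chi^2}{r^3F^2}\,\chi\varphi .\tag{10}
$$

**Lemma 2 (exterior bounds).** *For sufficiently large $r_0$ and small $m$, the solution is a star if and only if $\chi\varphi\ge0$ throughout its interval of existence beyond $r_0$. In that case, for $r\ge r_0$,*

$$
F\ge\tfrac12,\qquad u+|\chi|\le C,\qquad |\varphi|\le \frac Cr,\qquad m^2\int_r^\infty s^2\varphi^2ds\le \frac Cr .\tag{11}
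$$

*Proof.* By Eq. (10), once $\chi\varphi$ is negative it stays negative. Then $|\varphi|$ increases, and the solution is not a star.

By Eq. (3) and Lemma 1, the values of $u,|\chi|,|\varphi|$ at $r_0$ are bounded by a constant $C_1$ independent of $r_0$. While $\chi\varphi\ge0$, both $|\varphi|$ and $|\chi|$ are nonincreasing. For $|\varphi|\le C_1$ we have $v\le C_2\varphi v_\varphi$ and $\varphi v_\varphi\ge c_1\varphi^2$, with $C_2\ge\frac12$ and $c_1>0$. Therefore

$$
0\le u'=r^2\left(\tfrac12F\varphi'^2+m^2v\right)\le-C_2(\chi\varphi)' ,
$$

and $u\le C_1+C_2C_1^2$. Choosing $r_0\ge4(C_1+C_2C_1^2)$ gives

$$
F\ge\tfrac12,\qquad |\varphi'|\le 2C_1/r^2\qquad\text{as long as }\chi\varphi\ge0.\tag{12}
$$

If $\chi\varphi$ never becomes negative, these bounds make the solution global. Equation (10) then gives $c_1m^2\int_r^\infty s^2\varphi^2ds\le\chi\varphi(r)$. Since $|\varphi|$ is monotone, it tends to zero. Equation (11) now follows from Eq. (12). ∎

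Convergence of $\int r^2\varphi^2dr$ also forces $\chi\to0$. Hence $\varphi=o(1/r)$, and $M$ is the mass seen at infinity in both frames.

**Lemma 3 (matching).** *Let $L=\ln[1/(mr_0)]$. Every star with central data in $H\times K$ satisfies*

$$
\bar\varphi_\infty=-m\bar Q-\left(2\bar M\bar Q-\sqrt3\,\bar Q^2\right)m^2L+O(m^2),\tag{13}
$$

$$
M=\bar M+\tfrac12\bar Q\,\bar\varphi_\infty+\frac{\bar Q^3}{2\sqrt3}\,m^2L+O(m^2).\tag{14}
$$

*Proof.* We call $r_0\le r\le1/m$ the near zone and $r\ge1/m$ the far zone.

*Near-zone estimates.* Equations (2) and (11) give

$$
\Delta u'=O\!\left(\frac{|\Delta\chi|}{r^2}+\frac{|\Delta u|}{r^3}+m^2\right),\qquad
\Delta\chi'=O\!\left(\frac{|\Delta\chi|+|\Delta u|}{r^3}\right)-m^2r^2v_\varphi .
$$

The last term is $O(m^2r)$, and the initial differences are $O(m^2)$. Gronwall's inequality gives $|\Delta u|+|\Delta\chi|=O(m^2r^2)$. Substituting back, both $\Delta u'$ and $\Delta\varphi'$ are $O(m^2)$, so

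$$
\Delta u=O(m^2r),\qquad \Delta\varphi=O(m^2r).
$$

At $r=1/m$ we have $\varphi=O(m)$, and therefore $\bar\varphi_\infty=O(m)$. Using Eq. (3), and integrating $\Delta\chi'$ once more, we find in the near zone

$$
\begin{aligned}
u&=\bar M+O(r^{-1}),\qquad \varphi=\bar Q/r+O(r^{-2}+m),\\
\Delta\chi&=-\tfrac12\bar Qm^2r^2+O(m^2r+m^3r^3).
\end{aligned}\tag{15}
$$

*The scalar background.* Put $\psi=r\varphi$. The vacuum equations give $\psi''-m^2\psi=S$ and $\bar\psi''=\bar S$, where

$$
S=\frac{2u\chi}{r^3F^2}+m^2r\left(\frac{v_\varphi}{F}-\varphi\right)-\frac{2m^2v\chi}{F^2},\qquad \bar S=\frac{2\bar u\bar\chi}{r^3\bar F^2}.
$$

Everywhere, $S=O(r^{-3}+m^2/r)$ and $\bar S=2\bar M\bar Q/r^3+O(r^{-4})$.

Let $\mathcal E$ denote any term of size $O(m^2/r^2+m^3)$. Its integral over the near zone is $O(m^2)$. By Eq. (15), in that zone:

- the first term of $S$ differs from $\bar S$ by $-\bar M\bar Qm^2/r+\mathcal E$;
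- the second term is $(2\bar M\bar Q-\sqrt3\bar Q^2)m^2/r+\mathcal E$;
- the third term is $\mathcal E$.

Thus

$$
S-\bar S=\left(\bar M\bar Q-\sqrt3\,\bar Q^2\right)m^2/r+\mathcal E .\tag{16}
$$

Set $y=m(r-r_0)$. We integrate $[e^{-y}(\psi'+m\psi)]'=e^{-y}S$, and use $\bar\psi=\bar\varphi_\infty r+\bar Q+\int_r^\infty(s-r)\bar S\,ds$. This gives

$$
\begin{aligned}
(\psi'+m\psi)(r_0)&=-\int_{r_0}^\infty e^{-y}S\,dr,\\
(\bar\psi'+m\bar\psi)(r_0)&=(1+mr_0)\bar\varphi_\infty+m\bar Q-\int_{r_0}^\infty(1-y)\bar S\,dr .
\end{aligned}
$$

The left-hand sides differ by $O(m^2)$, and $mr_0\bar\varphi_\infty=O(m^2)$. Hence

$$
\bar\varphi_\infty+m\bar Q=\int_{r_0}^\infty\left[(1-y)\bar S-e^{-y}S\right]dr+O(m^2).
$$

The far zone contributes $O(m^2)$. In the near zone, the integrand is

$$
(1-y-e^{-y})\bar S-e^{-y}(S-\bar S)=-\bar M\bar Q\,\frac{m^2}{r}-\left(\bar M\bar Q-\sqrt3\,\bar Q^2\right)\frac{m^2}{r}+\mathcal E .
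$$

Integration gives Eq. (13).

*The mass.* Equations (2) and (10) give the exact vacuum identity

$$
\left(u+\tfrac12\chi\varphi\right)'=m^2r^2\left(v-\tfrac12\varphi v_\varphi\right)-\frac{\chi^3\varphi}{2r^3F^2}.\tag{17}
$$

We subtract its barred version and integrate from $r_0$ to infinity. The left-hand side becomes $M-\bar M-\frac12\bar Q\bar\varphi_\infty+O(m^2)$.

On the right, $v-\frac12\varphi v_\varphi=\varphi^3/(2\sqrt3)+O(\varphi^4)$. In the near zone the first term is therefore $m^2\bar Q^3/(2\sqrt3\,r)+\mathcal E$. Its far-zone integral is at most $Cm\cdot m^2\int_{1/m}^\infty r^2\varphi^2dr=O(m^2)$, by Eq. (11).

The last term of Eq. (17) differs from its barred version by $O(m^2/r^2)$ in the near zone and by $O(m/r^3)$ in the far zone. It contributes $O(m^2)$. This proves Eq. (14). ∎

**Proof of Theorem 1.**

*Existence.* Fix $h_c$. By the scaling symmetry, $\bar\varphi_\infty$ equals $\varphi_c$ minus a constant. For a small $\eta>0$, independent of $h_c$, the values $\varphi_c^\pm$ with $\bar\varphi_\infty=\pm\eta$ lie in $K$. Take $r_0$ so large that $2C_1/r_0<\eta/4$ and, for small $m$, $|\varphi(r_0)-\bar\varphi_\infty|<\eta/2$.

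Let $\Sigma_\pm$ be the set of $\varphi_c\in[\varphi_c^-,\varphi_c^+]$ for which $\chi\varphi<0$ and $\pm\varphi>0$ at some $r\ge r_0$. These sets are open and disjoint. By Lemma 2, a point outside both gives a star.

For small $m$ the endpoints do not give stars, since stars have $\bar\varphi_\infty=O(m)$. By Eq. (12), at either endpoint $\varphi$ keeps its sign until $\chi\varphi$ turns negative. Hence $\varphi_c^\pm\in\Sigma_\pm$. The interval is connected, so some point lies in neither set and gives a star.

*Expansions.* Since $k=1+O(m)$ and $L=\ln(1/\epsilon)+O(1)$, Eqs. (4), (7) and (13) give

$$
\bar\varphi_\infty=-\tau/\sqrt3+O(\epsilon^2),\qquad k=1-\tfrac23\tau+O(\epsilon^2).
$$

Equation (9) follows from Eq. (4) and Lemma 1. Equation (14) becomes

$$
\frac{M}{M_\infty}=1-\frac23\tau-\frac\sigma6\tau+\frac{\sigma^3}{18}\epsilon^2\ln\frac1\epsilon+O(\epsilon^2),
$$

which is Eq. (8).

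*The maximum.* Part (a) has the uniform form

$$
M=M_\infty(h_c)-mG_1(h_c)-m^2L\,G_2(h_c)+O(m^2),
$$

with $G_1$ and $G_2$ Lipschitz. A star at $h_*$ gives the required lower bound on $M_{\max}$. Moving a distance $d$ from $h_*$ gains at most

$$
-\kappa d^2+Cmd+O(m^2)\le O(m^2),
$$

which gives the upper bound. ∎

As a check, Eqs. (7)–(9) give

$$
M-M_\infty-\frac{M_b-M_{b,\infty}}{1+z}=\tfrac12mQ_\infty^2+O(m^2L).
$$

The right-hand side is the change in the Yukawa self-energy of the charge $Q_\infty$, as expected from the first law of stellar equilibrium.

### C. The sign of the correction

The leading term of Eq. (8) is negative when $\sigma>0$. This is immediate if $p\le\rho/3$ everywhere. However, $\rho-3p$ can be negative in the cores of the heaviest NS [4], so a further argument is needed. Ours follows the monotonicity strategy of Buchdahl [9], with a different monotone quantity.

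For $\Lambda>1$, define

$$
\mathcal I(\Lambda)=\frac32\int_0^1\frac{\sqrt s\,ds}{\left[1+(\sqrt\Lambda-1)(1-s)\right]^4}.\tag{18}
$$

This function decreases with $\Lambda$.

**Theorem 2.** *For a causal EoS, a limiting star with $\Lambda=\mu_c/\mu_s$ satisfies*

$$
\frac{2\mathcal I(\Lambda)-1}{2-\mathcal I(\Lambda)}\le\sigma<1 .\tag{19}
$$

*In particular, $\sigma>0$ whenever $\mu_c\le\frac52\mu_s$.*

*Proof.* The upper bound is part of Eq. (7). For the lower bound, put

$$
X=\frac{b\dot N}{N},\quad Y=\frac{b\dot\Phi}{\Phi},\quad Z=\dot b,\quad (\hat\rho,\hat p)=\frac{8\pi b^2}{\Phi}(\rho,p),\quad D=b\frac{d}{dl}.
$$

Equation (6) gives $X>0$ and $X+2Y\ge0$, and hence $X+Y>0$. Equation (5), hydrostatic equilibrium and the radial field equation give

$$
\begin{aligned}
DY&=\hat p-\tfrac13\hat\rho-Y(X+Y+Z),\\
DZ&=1-\tfrac13\hat\rho-Z(X+Y+Z),\\
D\hat\rho&=(2Z-Y)\hat\rho-X(\hat\rho+\hat p)+\frac{8\pi b^2}{\Phi}D(\rho-p),\\
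\hat p&=XY+2(X+Y)Z+Z^2-1 .
\end{aligned}\tag{20}
$$

At density jumps, derivatives of $\rho$ are understood as measures. Causality means $D(\rho-p)\le0$, and it also implies $\rho\ge p$.

*Step 1: $NZ$ is nondecreasing.* We have $Z=1$ at the centre, and

$$
D(1-Z)+(1+X+Y+Z)(1-Z)=\tfrac13\hat\rho+X+Y>0 .
$$

Therefore $Z\le1$. Define $J=3(1-Z^2-YZ)-\hat\rho$. Substitution of Eq. (20) gives $D(NZ)=NJ/3$ and

$$
\frac{D(bN\Phi^2J)}{bN\Phi^2}=3(X+Y)(1-Z^2)+X\hat p-\frac{8\pi b^2}{\Phi}D(\rho-p).\tag{21}
$$

While $Z>0$, every term on the right is nonnegative. Since $bN\Phi^2J$ vanishes at the centre, $J\ge0$. Thus $NZ$ is nondecreasing, and $Z$ cannot reach zero.

*Step 2: $W=\dot N/(b\sqrt N)$ is nonincreasing.* Define

$$
U=\int_0^l\frac{4\pi b^2}{N}\,dl,\qquad V=\int_0^l4\pi b^2N\,dl .
$$

By Step 1, $dU/d(b^3)=4\pi/(3NZ)$ is nonincreasing. Hence so is $U/b^3$.

Hydrostatic equilibrium gives

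$$
d(pN^2)=-(\rho-p)N\,dN\le0,\qquad d[(\rho+p)N^2]=N^2d(\rho-p)\le0 .\tag{22}
$$

It follows that $d(\Phi b^2\dot N)/dU=\frac23(2\rho+3p)N^2$ is nonincreasing. Hence so is $\Phi b^2\dot N/U$.

Finally, $\Phi\sqrt N$ is nondecreasing because $X+2Y\ge0$. The claim follows from

$$
W=\frac{\Phi b^2\dot N}{U}\cdot\frac{U}{b^3}\cdot\frac1{\Phi\sqrt N}.
$$

*Step 3: $V\ge\mathcal I(\Lambda)N^2U$.* Let $\xi=1-\sqrt{N_c/N}$, where $N_c$ is the central lapse. Then

$$
\frac{d(b^2)}{d\xi}=\frac{4NZ}{\sqrt{N_c}\,W},\qquad \frac{dU}{d\xi}=\frac{8\pi b}{\sqrt{N_c}\,W}.
$$

The first expression is nondecreasing, so $b^2/\xi$ is nondecreasing. Therefore $dU/d\xi$ is $\sqrt\xi$ times a nondecreasing function.

The ratio $V/(N^2U)$ is the average of $[(1-\xi)/(1-\xi')]^4$ over $0\le\xi'\le\xi$, with weight $dU$. The averaged function increases with $\xi'$. By Chebyshev's integral inequality, replacing $dU$ by $\sqrt{\xi'}\,d\xi'$ cannot increase the average. The resulting average is $\mathcal I(N/N_c)$. Since $N/N_c\le\Lambda$, it is at least $\mathcal I(\Lambda)$.

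*Step 4: the charge.* Integrate $P_s=\int pN^2dU$ by parts, using Eq. (22) and $p=0$ at the surface. This gives

$$
2P_s=\int(\rho-p)\,d(N^2U-V).
$$

The function $\rho-p$ is nonnegative and nonincreasing, and Step 3 gives $N^2U-V\le(\mathcal I^{-1}-1)V$. A second integration by parts therefore gives

$$
2P_s\le(\mathcal I^{-1}-1)\int(\rho-p)\,dV=(\mathcal I^{-1}-1)(E_s-P_s).
$$

Together with Eq. (7), this is the lower bound in Eq. (19).

*Step 5: the value $\Lambda=5/2$.* With $n=\sqrt\Lambda$ and $w=\sqrt{1-1/n}$, the integral (18) is elementary:

$$
\mathcal I=\frac{8n^3-2n^2-3n-3w^{-1}\operatorname{artanh}w}{16n^3(n-1)} .
$$

For $n^2=5/2$, the inequality $\mathcal I>\frac12$ is equivalent to $3w^{-1}\operatorname{artanh}w<37n-55$. The right-hand side exceeds $3.502$. Since $w^2<0.3676$,

$$
3w^{-1}\operatorname{artanh}w\le3+w^2+\frac{3w^4}{5(1-w^2)}<3.498 .
$$

Hence $\mathcal I(\Lambda)>\frac12$ for all $\Lambda\le5/2$. ∎

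For $\mu_s\simeq930$ MeV, the condition reads $\mu_c\lesssim2.32$ GeV. For comparison, the maximally compact causal EoS reaches about 2.1 GeV at its maximum mass in GR [10].

### D. Comparison with the exponential fit

Consider a causal EoS satisfying the hypotheses of Theorem 1(b), whose heaviest limiting star has $\mu_c\le\frac52\mu_s$. The two theorems give

$$
\lim_{\alpha\to\infty}\sqrt{6\alpha}\;\frac{M_\infty-M_{\max}(\alpha)}{M_\infty^2}=\frac{\sigma(4+\sigma)}{6}\in\left(0,\tfrac56\right).\tag{23}
$$

No choice of constants in Eq. (1) reproduces this behaviour. An exponential can still approximate data to a few percent on a finite interval, but it does not give the correct approach to the limit.

As an illustration, take $M_\infty=2.36\,M_\odot$, the limiting mass found for the APR4 EoS in [2], and suppose that $\sigma=0.3$. At $\alpha=2000\,r_g^2$, the leading term of Eq. (8) is a relative deficit of $0.46\%$. Equation (1) gives about $2\times10^{-12}$.

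Normalising by $M_\infty$ is essential. In the weak-field limit, the massless theory is Newtonian gravity with $G$ replaced by $4G/3$. The mass ratio to GR at equal central pressure then tends to $(3/4)^{3/2}\simeq0.65$, whereas the maximum-mass ratio for realistic NS exceeds one [2,5]. The ratio to GR thus depends on the matter, while the coefficient functions in Eq. (8) do not.

## V. Conclusions

We have derived the large-$\alpha$ dependence of the NS maximum mass in $R+\alpha R^2$ gravity. The terms of order $\alpha^{-1/2}$ and $\alpha^{-1}\ln\alpha$ depend on the EoS only through the mass and scalar charge of one limiting star. That charge follows from its baryon mass and surface redshift. A single Brans–Dicke sequence therefore determines the mass, radius and baryon mass at each central pressure, up to errors of order $1/\alpha$.

For causal matter with $\mu_c\le\frac52\mu_s$, the scalar charge is positive even when the core has $p>\rho/3$. The maximum mass then approaches its limit from below as a power of $\alpha$, with a coefficient that lies between EoS-independent bounds.

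The relation is asymptotic, and the constant in its remainder depends on the EoS. It does not describe the regime in which the scalar range is comparable to the stellar radius, and it does not fix the ratio $M_\infty/M_{\max}^{\rm GR}$. We also leave open whether $\sigma>0$ for causal stars with $\mu_c>\frac52\mu_s$.
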